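\documentclass[12pt]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bertrand and Meylan describing the stationary discs of a strongly Levi nondegenerate quadric in $\C^N$. It uses no matrix factorization, and it shows that the normal component of each disc is a linear function of the tangential one. We also recover their necessary condition for the $1$-jet determination of lifts.
\end{abstract}

\title[A short construction of stationary discs]{A short construction of stationary discs for nondegenerate quadrics}
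\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Stationary discs were introduced by Lempert \cite{le} and extended to higher codimension by Tumanov \cite{tu}. They are a main tool in the $2$-jet determination of CR automorphisms of finitely smooth submanifolds \cite{be-bl,be-bl-me,be-me,tu3}, where one starts from an explicit family of discs attached to a model quadric. Such families were found by Tumanov \cite{tu} for strongly pseudoconvex quadrics and by Blanc-Centi \cite{bl} for nondegenerate hyperquadrics. The main theorem of Bertrand and Meylan in \cite{be-me2} (Theorem 3.1 there; all numbers refer to the arXiv version) treats every strongly Levi nondegenerate quadric, near a given initial disc. The later papers \cite{be-me3,be-me4} quote this result, and we know of no other proof of it.

The argument of \cite{be-me2} takes as given a contractive solution $X$ of a quadratic matrix equation, which goes back to \cite{tu}. From $X$ it builds a Hermitian factorization, modelled on a theorem of Lempert, and the factorization gives the tangential component $h$ of the disc. The normal component $g$ is then computed from its real part on the circle, and an imaginary constant is adjusted. The outcome is a sum of four terms.

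In this paper we replace these steps by two observations. First, stationarity is a three-term recurrence for the Taylor coefficients of $h$, and its square summable solutions are determined by their first term. Since a shifted solution is again a solution, they are geometric sequences. This gives at once the existence of $X$, its uniqueness, and the form of $h$ (Lemma \ref{lemrec}). Second, the resulting equation for $h$ can be written
$$h-V=\zeta(Xh-V),\qquad V=h(0).$$
On the unit circle the vectors $h-V$ and $Xh-V$ thus differ by a unimodular factor, so every Hermitian form takes the same value on both. For a suitable form, this equality is the equation of the quadric, and it displays $g$ as a linear function of $h$ (Theorem \ref{theomain}). We obtain the theorem of \cite{be-me2} in its original form (Corollary \ref{corbm}), and the same proof covers the large parameters allowed in the strongly pseudoconvex case (Remark \ref{rempsc}). In the last section we deduce the necessary condition for $1$-jet determination found in \cite{be-me2}, without differentiating $X$ (Theorem \ref{theojet}).

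The setting of Section 2, including the matrices $X$ and $K_j$ and the form of the multiplier $c$, comes from \cite{tu,be-me2}, and the product form of $h$ appears in \cite{be-me4}. The shift argument is borrowed from the theory of matrix-geometric solutions for Markov chains \cite{ne,bi-la-me}. No result of these works is assumed in the proofs.

\section{Preliminaries}

Let $\Delta\subset\C$ be the unit disc. By a \emph{disc} we mean a map holomorphic on $\Delta$ and continuous on $\overline\Delta$. We write $M^*$ for the conjugate transpose of a matrix or vector $M$. Recall that a continuous function on $\partial\Delta$ extends to a disc exactly when its Fourier coefficients of negative index vanish.

\subsection{Strongly Levi nondegenerate quadrics}

Given Hermitian $n\times n$ matrices $A_1,\ldots,A_d$, let $Q\subset\C^n\times\C^d=\C^N$ be the quadric
$$\rho_j(z,w):=\re w_j-z^*A_jz=0,\qquad j=1,\ldots,d.$$
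Throughout, $Q$ is \emph{strongly Levi nondegenerate}: there is a vector $b_0\in\R^d$, fixed from now on, for which $\sum_j b_{0j}A_j$ is invertible. For $a\in\C^d$ and $\zeta\in\partial\Delta$, put
$$b=b_0-a-\overline a,\qquad c_a(\zeta)=a\overline\zeta+b+\overline a\zeta\in\R^d,\qquad P=\sum_{j=1}^d a_jA_j,\qquad A=\sum_{j=1}^d b_jA_j,$$
and
$$C(\zeta)=\sum_{j=1}^d c_{a,j}(\zeta)A_j=P\overline\zeta+A+P^*\zeta.$$
Let $T$ be the bounded operator on square summable sequences in $\C^n$ with block matrix
$$T=\begin{pmatrix}A&P&&\\ P^*&A&P&\\ &P^*&A&\ddots\\ &&\ddots&\ddots\end{pmatrix}.$$
We denote by $\Omega$ the set of $a\in\C^d$ such that $T$ is invertible and $c_a$ has no zero on $\partial\Delta$. Both conditions are open. Both hold at $a=0$, where $c_a=b_0$ and $T$ is block diagonal with an invertible block. So $\Omega$ is an open neighborhood of $0$.

\begin{lemma}\label{lemrec}
For $a\in\Omega$, the equation
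\begin{equation}\label{eqX}
PX^2+AX+P^*=0
\end{equation}
has a unique solution $X$ with all eigenvalues in $\Delta$. It is real-analytic in $a$ and vanishes at $a=0$. The square summable solutions $(\alpha_k)_{k\ge1}$ of the recurrence
\begin{equation}\label{eqrec}
P\alpha_{k+1}+A\alpha_k+P^*\alpha_{k-1}=0,\qquad k\ge2,
\end{equation}
are exactly the sequences $(v,Xv,X^2v,\ldots)$ with $v\in\C^n$.
\end{lemma}

\begin{proof}
The recurrence says that $T(\alpha_2,\alpha_3,\ldots)=(-P^*\alpha_1,0,0,\ldots)$. Hence each $v\in\C^n$ is the first term of exactly one square summable solution. Its second term is $Xv$, where
$$X:=-(T^{-1})_{11}P^*$$
and $(T^{-1})_{11}$ is the upper left block of $T^{-1}$. This matrix is real-analytic in $a$ and vanishes at $a=0$. Deleting the first term of a solution leaves a solution, so the solution starting with $v$ is $(v,Xv,X^2v,\ldots)$.

In particular $X^kv\to0$ for all $v$, so the eigenvalues of $X$ lie in $\Delta$, and the case $k=2$ of \eqref{eqrec} gives \eqref{eqX}. If $Y$ also solves \eqref{eqX} and has its eigenvalues in $\Delta$, then $(v,Yv,Y^2v,\ldots)$ is a square summable solution of \eqref{eqrec} for every $v$, whence $Y=X$.
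\end{proof}

The powers of $X$ decay geometrically. Therefore $I-\zeta X$ is invertible for $\zeta\in\overline\Delta$, and the Hermitian matrix $K_j=\sum_{r\ge0}(X^*)^rA_jX^r$ is the unique solution of the linear equation
\begin{equation}\label{eqK}
K_j-X^*K_jX=A_j.
\end{equation}
In particular, $K_j$ is real-analytic in $a$.

\subsection{Stationary discs}

\begin{defi}[\cite{le,tu}]
A disc $f=(h,g)$ in $\C^n\times\C^d$ with $f(\partial\Delta)\subset Q$ is \emph{stationary} if, for some $c:\partial\Delta\to\R^d\setminus\{0\}$, the map $\zeta\sum_jc_j\,\partial\rho_j(f)$ extends to a disc $(\tilde h,\tilde g)$. We then call $\bm f=(h,g,\tilde h,\tilde g)$ a \emph{lift} of $f$. The lifts of nonconstant stationary discs with $\bm f(1)=(0,0,0,b_0/2)$ form the set $\mathcal S_0(Q)$, which we equip with the topology of uniform convergence.
\end{defi}

Let $\bm f\in\mathcal S_0(Q)$. On $\partial\Delta$ we have $\tilde g=\zeta c/2$ and $\tilde h=-\zeta h^*\sum_jc_jA_j$. Thus $c$ is continuous and has no Fourier coefficient of index below $-1$. Being real, it has none of index above $1$. Since $c(1)=b_0$, we get $c=c_a$ with $a=2\tilde g(0)$, which we call the \emph{parameter} of $\bm f$. In other words,
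\begin{equation}\label{eqlift}
\tilde h=-\zeta h^*C,\qquad \tilde g=\frac{a+b\zeta+\overline a\zeta^2}{2}\qquad\text{on }\partial\Delta.
\end{equation}
Consequently, for $a\in\Omega$, the elements of $\mathcal S_0(Q)$ with parameter $a$ correspond through \eqref{eqlift} to the nonconstant discs $(h,g)$ such that
\begin{align}
&h(1)=0\ \text{ and }\ \zeta h^*C\text{ extends to a disc},\label{eqh}\\
&g(1)=0\ \text{ and }\ \re g_j=h^*A_jh\text{ on }\partial\Delta,\quad j=1,\ldots,d.\label{eqg}
\end{align}

\section{Explicit form of stationary discs for quadrics}

We can now state and prove the main result.

\begin{theo}\label{theomain}
Let $a\in\Omega$. The elements of $\mathcal S_0(Q)$ with parameter $a$ are exactly the lifts $\bm f_{a,V}$, $V\in\C^n\setminus\{0\}$, given by \eqref{eqlift} and
\begin{equation}\label{eqform}
\begin{cases}
h(\zeta)=(1-\zeta)(I-\zeta X)^{-1}V,\\[1mm]
g_j(\zeta)=2V^*K_j(I-X)\,h(\zeta),\qquad j=1,\ldots,d.
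\end{cases}
\end{equation}
The map $(a,V)\mapsto\bm f_{a,V}$ is a homeomorphism from $\Omega\times(\C^n\setminus\{0\})$ onto an open subset of $\mathcal S_0(Q)$.
\end{theo}

\begin{proof}
We first solve \eqref{eqh}. Let $h=\sum_{k\ge0}\alpha_k\zeta^k$ be a disc and let $V=h(0)$. The sequence $(\alpha_k)$ is square summable. The function $\zeta h^*C=\zeta(Ch)^*$ extends to a disc exactly when the Fourier coefficients of $Ch$ of index $k\ge2$ vanish, and this is \eqref{eqrec}. By Lemma \ref{lemrec}, it means that $\alpha_{k+1}=X\alpha_k$ for $k\ge1$, that is, $(I-\zeta X)h$ is a polynomial of degree at most one. This polynomial equals $V$ at $0$, and it vanishes at $1$ if and only if $h$ does. So \eqref{eqh} is equivalent to $(I-\zeta X)h=(1-\zeta)V$, which is the first line of \eqref{eqform}.

To solve \eqref{eqg}, write the last equation as $h-V=\zeta(Xh-V)$. For $|\zeta|=1$, it gives
$$(h-V)^*K_j(h-V)=(Xh-V)^*K_j(Xh-V).$$
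Expanding both sides and using \eqref{eqK}, we find
$$h^*A_jh=\re\big(2V^*K_j(I-X)h\big).$$
The function in parentheses is a disc vanishing at $1$, and such a disc is determined by its real part on $\partial\Delta$. So \eqref{eqg} is equivalent to the second line of \eqref{eqform}. The disc $(h,g)$ is nonconstant exactly when $V\ne0$.

Finally, $\bm f_{a,V}(\zeta)$ is real-analytic in $(a,V,\zeta)$ for $\zeta\in\partial\Delta$, so $(a,V)\mapsto\bm f_{a,V}$ is continuous. Its inverse $\bm f\mapsto(2\tilde g(0),h(0))$ is continuous, and its image is the open set defined by $2\tilde g(0)\in\Omega$.
\end{proof}

The last paragraph also shows that, on this family, the uniform topology agrees with every $\mathcal C^k(\partial\Delta)$ topology. The word ``near'' below may be read in any of these senses.

At $a=0$ we have $X=0$ and $K_j=A_j$. So for $V_0\ne0$, the lift $\bm f_0:=\bm f_{0,V_0}$ is
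$$\bm f_0=\Big((1-\zeta)V_0,\ \big(2(1-\zeta)V_0^*A_jV_0\big)_{j},\ (1-\zeta)V_0^*\sum_{j=1}^d b_{0j}A_j,\ \frac\zeta2b_0\Big),$$
which is the initial lift of \cite{be-me2}.

\begin{cor}[Theorem 3.1 in \cite{be-me2}]\label{corbm}
For small $a$, the matrix $X$ is the only solution of \eqref{eqX} with $\|X\|<1$. The stationary discs $(h,g)$ having a lift in $\mathcal S_0(Q)$ near $\bm f_0$ are exactly those given by
\begin{align*}
h(\zeta)&=V-\zeta(I-\zeta X)^{-1}(I-X)V,\\
g_j(\zeta)&=V^*A_jV-2V^*A_j\zeta(I-\zeta X)^{-1}(I-X)V\\
&\quad+V^*(I-X^*)K_j\big(I+2\zeta X(I-\zeta X)^{-1}\big)(I-X)V+V^*(X^*K_j-K_jX)V,
\end{align*}
with $a$ near $0$ and $V$ near $V_0$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{lemrec}, since $X\to0$ as $a\to0$ and a matrix of operator norm less than $1$ has its eigenvalues in $\Delta$. By Theorem \ref{theomain}, it remains to match the formulas with \eqref{eqform}. The two expressions for $h$ agree, because $I-\zeta X$ maps both to $(1-\zeta)V$. The expression for $g_j$ above is then
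$$V^*\big[A_j+(I-X^*)K_j(I-X)+X^*K_j-K_jX\big]V-2V^*\big[A_j-(I-X^*)K_jX\big](V-h).$$
By \eqref{eqK}, the two brackets equal $2K_j(I-X)$ and $K_j(I-X)$, which leaves $2V^*K_j(I-X)h$.
\end{proof}

\begin{remark}\label{rempsc}
The set $\Omega$ contains every $a$, small or not, for which $C$ is positive definite on $\partial\Delta$. Indeed, $c_a$ then has no zero, and $C\ge\varepsilon I$ for some $\varepsilon>0$. Identifying a sequence $(\beta_k)$ with the function $\beta=\sum_k\beta_k\zeta^k$, Parseval's formula gives
$$\langle T\beta,\beta\rangle=\frac1{2\pi}\int_{\partial\Delta}\beta^*C\beta\,|d\zeta|\ge\varepsilon\|\beta\|^2,$$
so the self-adjoint operator $T$ is invertible. Hence Theorem \ref{theomain} also covers the strongly pseudoconvex setting of \cite{tu}, for discs normalized by $f(1)=0$.
\end{remark}

\section{$1$-jet determination of lifts}

Consider the $1$-jet map
$$\mathfrak j_1(a,V)=\big(\bm f_{a,V}(1),\bm f_{a,V}'(1)\big),\qquad (a,V)\in\Omega\times(\C^n\setminus\{0\}).$$
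As in \cite{be-me2}, the quadric $Q$ is called \emph{stationary minimal at $0$ for $(a,b,V)$} if $\lambda=0$ is the only vector of $\R^d$ such that
\begin{equation}\label{eqmin}
\sum_{j=1}^d\lambda_jA_jX^rV=0\qquad\text{for all }r\ge0.
\end{equation}
Theorem 4.5 in \cite{be-me2} asserts that this condition holds when $a$ is small and $\mathfrak j_1$ is a local diffeomorphism at $(a,V)$. We derive it from the familiar fact that a defective disc has additional lifts (see \cite{tu3}).

\begin{theo}\label{theojet}
If $\mathfrak j_1$ is injective near $(a,V)$, then $Q$ is stationary minimal at $0$ for $(a,b,V)$.
\end{theo}

\begin{proof}
Let $\lambda\in\R^d$ satisfy \eqref{eqmin}, and write $\bm f_{a,V}=(h,g,\tilde h,\tilde g)$. Since $h=(1-\zeta)\sum_r\zeta^rX^rV$, we have $h^*\sum_j\lambda_jA_j=0$. For small real $t$, we have $a+t\lambda\in\Omega$ and $c_{a+t\lambda}=c_a+t\overline\zeta(1-\zeta)^2\lambda$. So replacing $a$ by $a+t\lambda$ does not change $\zeta h^*C$, and $(h,g)$ still satisfies \eqref{eqh} and \eqref{eqg}. By Theorem \ref{theomain},
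$$\bm f_{a+t\lambda,V}=\Big(h,\ g,\ \tilde h,\ \tilde g+\frac t2(1-\zeta)^2\lambda\Big).$$
These lifts all have the same $1$-jet at $\zeta=1$, so $\lambda=0$.
\end{proof}

\begin{remark}
In \cite{be-me2}, the $1$-jet map is also written in the coordinates $(a,W)$, where $W=-h'(1)=(I-X)^{-1}V$. The theorem holds in these coordinates too. Indeed, $W$ does not depend on $t$ in the proof above, and \eqref{eqmin} holds for $V$ if and only if it holds for $W$, because $V=W-XW$ and $W=\sum_rX^rV$.
\end{remark}

\end{document}
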